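\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\Bd}{Bd}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\GT}{G_{\varnothing}^T(K)}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[Presentations of unramified Galois groups at all primes]{Presentations of Galois groups of unramified extensions of global fields at all primes}
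\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $K/Q$ be a $\Gamma$-extension of global fields, and let $\GT$ be the Galois group of the maximal unramified extension of $K$ in which the places above $T$ split completely. Willyard, extending work of Liu, gave presentations of its pro-$\C$ quotients away from the primes dividing $|\Gamma|$, $|\mu(K)|$, $|\Cl_T(Q)|$ and the characteristic. We prove a presentation theorem with none of these four restrictions. Whenever the pro-$\C$ quotient is finitely generated, the corresponding Galois group over $Q$ is obtained from a free product of $|S|$ local Galois groups and a free group of rank $n$ by imposing $n+|S|$ relations, and this number is optimal. Moreover, the relators can be chosen to satisfy an identity of Demushkin type, which records the roots of unity.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
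\tableofcontents

\section{Introduction}
The Galois group of the maximal unramified extension of a global field is a nonabelian version of the class group, and much of what is known about it takes the form of a bound on the number of relations. Shafarevich \cite{Sha} proved such a bound for its pro-$\ell$ completion. Using Lubotzky's cohomological count of relations \cite{Lub}, Shusterman \cite{Shu} and Liu \cite{Liu} proved bounds for the whole group, provided that it is finitely generated.

The nonabelian Cohen--Lenstra heuristics call for presentations that also record a Galois action. Let $K/Q$ be a Galois extension of global fields with group $\Gamma$. Let $T=\{v_1,\dots,v_{|T|}\}$ be a finite nonempty set of places of $Q$ containing the archimedean ones, and write $\Gamma_v$ for a decomposition group at $v$. Let $K_\varnothing^T$ be the maximal unramified extension of $K$ that is completely split above $T$, and put $\GT=\Gal(K_\varnothing^T/K)$. Extending results of \cite{LWZB,Liu,LW} over $\mathbb Q$ and $\F_q(t)$, Willyard \cite[Theorems 1.1 and 3.9]{Wil} proved that if $\GT^\C$ is finitely admissibly generated, then for large $n$
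\begin{equation}\label{eq:willyard}
\GT^\C\cong_\Gamma\mathcal F_n^\C/\ncl{r_i^{-1}\gamma(r_i),\ r_j}_{\gamma\in\Gamma,\ 1\le i\le n+1<j\le n+|T|},\qquad r_{n+k}\in(\mathcal F_n^\C)^{\Gamma_{v_k}}.
\end{equation}
Here $\mathcal F_n$ is the free admissible $\Gamma$-group, and $\C$ is a set of finite $\Gamma$-groups whose orders are prime to $|\Gamma|$, to $|\mu(K)|$, to $|\Cl_T(Q)|$, and to the characteristic if that is positive.

Much less is known at the excluded primes. Liu asks in \cite[\S1.3]{Liu} whether her results extend to the primes dividing $|\Gamma|$. At the primes dividing $|\mu(K)|$ the cohomological bounds leave room for one more relation \cite[Corollary 3.6]{Wil}, and Shusterman and Zimmerman \cite{SZ} prove an almost sure bound on the deficiency in the Sawin--Wood model. But counting relations is no longer enough at these primes. Sawin and Wood \cite{SW} show that Artin--Verdier duality restricts the group further, and they remark that it is unclear what relations should be used to model it. See also \cite{Liu2}, where the number field case is conjecturally modeled on quotients of surface groups.

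In this paper we treat all primes at once. Since $\Gamma$ need not act on $\GT^\C$, we present the Galois group over $Q$ instead. Let $S\supset T$ be a finite set of places containing those ramified in $K/Q$, and put
\[
D_v=\Gal(K_v/Q_v)=\Gamma_v\quad(v\in T),\qquad D_v=\Gal(K_v^{\mathrm{ur}}/Q_v)\quad(v\in S\smallsetminus T).
\]
Let $P_n$ be the free profinite product of the groups $D_v$, $v\in S$, and the free profinite group on $x_1,\dots,x_n$. We map $P_n$ onto $\Gamma$ by the natural maps on the $D_v$, sending the first few $x_i$ to fixed generators of $\Gamma$ and the others to $1$. The set $\C$ may now be any set of finite extensions of $\Gamma$ (see Section~\ref{sec:notation}). If it consists of all of them, then $\GT^\C=\GT$ and $P_n^\C=P_n$.

\begin{theorem}\label{thm:main}
Let $\C$ be arbitrary, and suppose that $\GT^\C=\Gal(L/K)$ is finitely generated. Put $w=|\mu(L)|$. For every large $n$ there are elements $r_1,\dots,r_m,y_1,\dots,y_m$ of $P_n^\C$, where $m=n+|S|$, with the following properties.
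\begin{enumerate}
\item There is an isomorphism, compatible with the maps from the $D_v$ and to $\Gamma$,
\[
\Gal(L/Q)\cong P_n^\C/\ncl{r_1,\dots,r_m}.
\]
\item The image of $y_1$ in $\Gal(L/Q)$ is trivial, the images of $y_2,\dots,y_m$ generate $\Gal(L/Q)$, and
\begin{equation}\label{eq:identity}
r_1^{\,w}=\prod_{i=1}^m y_ir_iy_i^{-1}r_i^{-q_i}\qquad\text{in }P_n^\C.
\end{equation}
Here $q_i\in\widehat\Z^\times$ satisfies $y_i(\zeta)=\zeta^{q_i}$ for $\zeta\in\mu(L)$, and $q_i=1$ if $y_i$ fixes $\mu(L)$.
\end{enumerate}
If no prime divisor of $w$ occurs in $\C$, then there is also a presentation as in \textup{(1)} with $m-1$ relators.
\end{theorem}

The one remaining hypothesis, finite generation, is necessary for the conclusion. It holds for every $\C$ when $Q$ is a function field, by Grothendieck's theorem on fundamental groups of projective curves. For number fields it holds when $\C$ is finite \cite[Theorem 6.4]{Liu} and when $\GT^\C$ is pronilpotent. Whether it always holds is an open question of Shafarevich, which we do not settle.

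When $\mu(L)=\mu(Q)$, the identity \eqref{eq:identity} reads
\begin{equation}\label{eq:demushkin}
r_1^{\,w}=[y_1,r_1][y_2,r_2]\cdots[y_m,r_m].
\end{equation}
This has the shape of the defining relation of a Demushkin group. With $w=0$, it is the identity satisfied by the relators in a Heegaard presentation of a $3$-manifold group \cite{Jac}.

In the setting of \eqref{eq:willyard}, our method gives the following statement, which contains Willyard's theorem.

\begin{theorem}\label{thm:admissible}
Let $\C$ be any set of finite $\Gamma$-groups of order prime to $|\Gamma|$ such that $\GT^\C$ is finitely admissibly generated. Then \eqref{eq:willyard} holds for large $n$ with one further relator $r_0\in\mathcal F_n^\C$. If every prime divisor of $|\mu(K)|$ that occurs in $\C$ divides $|\mu(Q)|$, then $r_0$ can be taken $\Gamma$-fixed. If no such prime occurs, then $r_0$ can be omitted.
\end{theorem}

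Neither count can be lowered, and the identity carries information that the counts do not.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item For every $Q$ and $T$ and every prime $\ell\ne\operatorname{char}Q$, there is a cyclic extension $K/Q$ of degree $\ell$ with the following property. If $\C$ consists of all finite $\ell$-groups over $\Gamma$, then every presentation of $\Gal(L/Q)$ as a quotient of $P_n^\C$ needs at least $m$ relators if $\mu_\ell\subset Q$, and at least $m-1$ otherwise.
\item The relator $r_0$ in Theorem~\ref{thm:admissible} cannot always be omitted.
\item There are quotients of $P_n^\C$ by $m$ relators that have no presentation satisfying part \textup{(2)} of Theorem~\ref{thm:main}.
\end{enumerate}
\end{theorem}

Several ideas in the proofs come from earlier work. We count relations through simple modules and global duality as in \cite{Lub,Liu,Wil}, but we work relative to the local groups, which makes it unnecessary to take $\Gamma$-invariants. The class $\tau$ of Proposition~\ref{prop:key} is a relative form of the Artin--Verdier fundamental class of \cite{SW}, and the inequality it satisfies is modeled on their non-existence theorems. Passing from $\tau$ to \eqref{eq:identity} amounts to solving an equation in arbitrary finite groups. For this we adapt the induction of Segal \cite{Seg} and Nikolov--Segal \cite{NS}. This step, and only this step, depends on the classification of finite simple groups.

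\subsection*{Outline of the paper}
Section~\ref{sec:notation} fixes notation and states the group-theoretic results that we use. In Section~\ref{sec:presentation} we bound the relation module, and deduce the relator counts and Theorem~\ref{thm:admissible}. In Section~\ref{sec:identity} we construct the identity and prove Theorem~\ref{thm:main}. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:sharp}.

\section{Notation}\label{sec:notation}
Groups are profinite, subgroups are closed, and generation is topological. We write $[x,y]=xyx^{-1}y^{-1}$ and ${}^yx=yxy^{-1}$. The normal subgroup generated by a set $X$ is $\ncl X$; in a $\Gamma$-group, this means the normal $\Gamma$-subgroup. The lower central series of $N$ is $N=C_1(N)\supset C_2(N)\supset\cdots$, and its intersection is $C_\infty(N)$. The Pontryagin dual of $A$ is $A^\vee$.

An \emph{extension of $\Gamma$} is a group with a surjection onto $\Gamma$. For a set $\C$ of finite extensions of $\Gamma$, let $\overline\C$ be the smallest class that contains $\C$ and $\Gamma$, and is closed under fiber products over $\Gamma$ and under those subgroups and quotients that are again extensions of $\Gamma$. The completion $E^\C$ is the inverse limit of the quotients of $E$ in $\overline\C$, and $E$ has \emph{level $\C$} if $E=E^\C$. Every homomorphism over $\Gamma$ from $E$ to an extension of level $\C$ factors through $E^\C$. A prime \emph{occurs in $\C$} if it divides the order of $\ker(E\to\Gamma)$ for some $E\in\C$. We put
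\[
\Pi=\Gal(L/Q)=\Gal(K_\varnothing^T/Q)^\C,\qquad \GT^\C=\Gal(L/K),\qquad R=\widehat\Z[[\Pi]],\qquad\mu=\mu(L).
\]
The group $\mu$ is finite, since $L$ has bounded ramification indices in the number field case and a finite constant field in the function field case.

A $\Gamma$-group $H$ of order prime to $|\Gamma|$ is identified with the extension $H\rtimes\Gamma$. By the Schur--Zassenhaus theorem, our completions then agree with those of \cite{LWZB,Wil}. The group $H$ is \emph{admissible} if it has no nontrivial quotient with trivial $\Gamma$-action. Inside the free pro-prime-to-$|\Gamma|$ $\Gamma$-group on $\xi_1,\dots,\xi_n$, the elements $\xi_i^{-1}\gamma(\xi_i)$ generate the admissible $\Gamma$-group $\mathcal F_n$. Its $\Gamma$-quotients are called \emph{finitely admissibly generated}. Note that $\mathcal F_n\rtimes\Gamma$ is generated by the $n+1$ subgroups $\Gamma$ and $\xi_i^{-1}\Gamma\xi_i$, each a complement to $\mathcal F_n$.

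Let $U$ be the spectrum of the ring of $S$-integers of $Q$, and let $\pi$ be its \'etale fundamental group. For $v\in S$, let $G_v$ be the absolute Galois group of $Q_v$, with a fixed map $G_v\to\pi$. The definition of $L$ gives the following property.
\begin{itemize}
\item[$(*)$] A homomorphism over $\Gamma$ from $\pi$ to an extension of level $\C$ factors through $\Pi$ if its restriction to each $G_v$, $v\in S$, factors through $D_v$.
\end{itemize}

For a profinite $R$-module $M$ and a finite simple $\Pi$-module $A$, put $M_A=\Hom_\Pi(M,A)$. This is a vector space over the finite field $k_A=\End_\Pi(A)$. The next two lemmas are standard.

\begin{lemma}\label{lem:module}
Suppose that every $M_A$ is finite, and choose $k_A$-bases $(f_{A,j})_j$.
\begin{enumerate}
\item The map $(f_{A,j})\colon M\to\prod_{A,j}A$ is surjective.
\item Elements $r_1,\dots,r_k$ generate $M$ if and only if $f\mapsto(f(r_i))_i$ is injective on every $M_A$.
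\item If $e_1,\dots,e_k\in R$ are idempotents with $|M_A|\le\prod_i|e_iA|$ for all $A$, then $M$ has generators $r_i\in e_iM$.
\end{enumerate}
\end{lemma}
\begin{proof}
A proper submodule of a profinite module is killed by a nonzero map to a simple module. This gives (2). It also gives (1), since such a map on the product would yield a linear relation among the $f_{A,j}$. For (3), choose $k_A$-linear injections $\lambda_A\colon M_A\to\bigoplus_ie_iA$. By (1) there are $r_i'$ with $(f(r_i'))_i=\lambda_A(f)$ for all $A$ and $f\in M_A$. Take $r_i=e_ir_i'$.
\end{proof}

\begin{lemma}\label{lem:nonabelian}
Let $N$ be normal in $P$. Let $V_j$ run over the nonabelian quotients of $N$ by maximal proper $P$-normal subgroups. A subset of $N$ generates $N$ normally in $P$ if and only if it generates the $P$-module $N^\ab$ and has nontrivial image in every $V_j$. Moreover, $[N,N]$ maps onto $\prod_jV_j$.
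\end{lemma}
\begin{proof}
Every proper $P$-normal subgroup of $N$ lies in a maximal one, which proves the first claim. The kernel of $N\to V_i$ maps onto $V_j$ for $i\neq j$. As $V_j$ is perfect, so does an iterated commutator of finitely many such kernels. Hence $N$ maps onto every finite subproduct, and so does $[N,N]$.
\end{proof}

In Section~\ref{sec:identity} we use three theorems about finite groups.
\begin{itemize}
\item[(G)] (Gasch\"utz \cite{Gas}.) If $E$ can be generated by $k$ elements, then every generating $k$-tuple of a quotient of $E$ lifts to a generating tuple of $E$.
\item[(AG)] (Aschbacher--Guralnick \cite{AG}.) If $V$ is a finite faithful simple $E$-module, then $|H^1(E,V)|<|V|$.
\item[(NS)] (Nikolov--Segal \cite[Proposition 11.1]{NS}.) There is an absolute constant $\kappa$ with the following property. Let $J$ be a perfect group whose quotient by its center is a product of nonabelian simple groups, and let $\alpha_j,\beta_j$ be automorphisms of $J$. Then every element of $J$ has the form $\prod_{j=1}^\kappa a_j^{-1}b_j^{-1}\alpha_j(a_j)\beta_j(b_j)$ with $a_j,b_j\in J$.
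\end{itemize}

\section{Presentation of \texorpdfstring{$\Gal(L/Q)$}{Gal(L/Q)}}\label{sec:presentation}
Assume that $\Pi$ is finitely generated. Choose $n_0\ge1$ and images of $x_1,\dots,x_{n_0}$ that generate $\Pi$ and lift their images in $\Gamma$. Send $x_i$ to $1$ for $i>n_0$. Together with the maps $D_v\to\Pi$, this defines surjections $P_n^\C\to\Pi$ for $n\ge n_0$, whose kernels we call $N_n$.

In this section we fix $n\geq n_0$ and write $P=P_n^\C$, $N=N_n$, $M=N^\ab$ and $m=n+|S|$. We regard $\mu^\vee$ as a right $R$-module and abbreviate $\Tor_1^R(\mu^\vee,B)$ to $\Tor(B)$. This functor commutes with inverse limits, and $\Tor(B)=\Ext^1_R(B,\mu)^\vee$ \cite[\S5.2]{NSW}. All the arithmetic input is contained in the following proposition.

\begin{proposition}\label{prop:key}
There is a class $\tau\in\Tor(M)$ such that, for every simple $\Pi$-module $A$ with $M_A\ne0$,
\begin{equation}\label{eq:key}
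\#\{f\in M_A: f_*\tau=0\}\cdot|\Tor(A)|\le|A|^{m-1}\,|\Hom_\Pi(A,\mu)|.
\end{equation}
In particular, $|M_A|\le|A|^{m-1}|\Hom_\Pi(A,\mu)|$ for every simple $A$.
\end{proposition}

We first set up the cohomology. Let $E$ be a group equipped with maps $G_v\to E$ for $v\in S$, and let $B$ be a finite $E$-module. Let $H^i_S(E,B)$ be the cohomology of the mapping fiber of the restriction of cochains $C^\bullet(E,B)\to\bigoplus_{v\in S}C^\bullet(G_v,B)$. In low degrees this means the following.
\begin{itemize}
\item $H^1_S(E,B)$ is the group of pairs $(c,(b_v))\in Z^1(E,B)\times B^S$ with $c|_{G_v}=\partial b_v$, modulo the pairs $(\partial b,(b)_v)$. Since $S$ is nonempty, there are exactly $|B|$ pairs of the latter kind.
\item An extension of $E$ by $B$, together with lifts of the maps $G_v\to E$, has a class in $H^2_S(E,B)$. The class vanishes exactly when there is a homomorphic section whose restriction to each $G_v$ is $B$-conjugate to the given lift.
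\end{itemize}

Let $H^i_c(U,B)$ be \'etale cohomology with compact support in the sense of \cite[II.2]{Mil}. It lies in an exact sequence
\[
\cdots\to H^i_c(U,B)\to H^i(U,B)\to\bigoplus_{v\in S}H^i(G_v,B)\to H^{i+1}_c(U,B)\to\cdots,
\]
with Tate cohomology at the archimedean places. The map $H^i(\pi,B)\to H^i(U,B)$ is bijective for $i\le1$ and injective for $i=2$. Hence the natural map $H^2_S(\pi,B)\to H^2_c(U,B)$ is injective. Artin--Verdier duality \cite[Theorem II.3.1]{Mil} says that, for a constructible sheaf $B$ of any order,
\[
\Ext^i_U(B,\Gm)\times H_c^{3-i}(U,B)\to\mathbb Q/\Z
\]
is a perfect pairing of finite groups.

\begin{lemma}\label{lem:duality}
\begin{enumerate}
\item There is a surjection $\rho_B\colon H^2_c(U,B)\to\Tor(B)$, natural in the finite $\Pi$-module $B$.
\item For a simple $\Pi$-module $A$, we have $|H^2_c(U,A)|=|H^1_S(\pi,A)|\,|\Hom_\Pi(A,\mu)|$.
\end{enumerate}
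\end{lemma}
\begin{proof}
Regard finite $\Pi$-modules as locally constant sheaves on $U$. A map of sheaves $B\to\Gm$ is an equivariant map from $B$ to the roots of unity of $Q^{\mathrm{sep}}$, and its values lie in $L$. Thus $\Hom_U(B,\Gm)=\Hom_\Pi(B,\mu)$.

Suppose that an extension of $\Pi$-modules $0\to\mu\to B'\to B\to0$ splits after pushing out along $\mu\to\Gm$. Then $\mu\to\Gm$ extends to $B'$. The extended map has values in $\mu$, so the original extension splits. Therefore $\Ext^1_R(B,\mu)\to\Ext^1_U(B,\Gm)$ is injective, and its dual is the map in (1).

For (2), let $\ell$ be the exponent of $A$. We use the formula
\begin{equation}\label{eq:euler}
\frac{|H^0_c(U,A)|\,|H^2_c(U,A)|}{|H^1_c(U,A)|\,|H^3_c(U,A)|}=\prod_{v\mid\infty}|A^{G_v}|,
\end{equation}
where the product is over the archimedean places. If $\ell$ is invertible on $U$, this is \cite[Theorem II.2.13]{Mil}. Deleting a closed point of $U$ does not change the left side, because a finite module over a finite field has Euler characteristic $1$. So \eqref{eq:euler} holds whenever $\ell\ne\operatorname{char}Q$. If $\ell=\operatorname{char}Q$, the compactly supported cohomology groups over the algebraic closure of the constant field are finite and vanish above degree $2$. The Hochschild--Serre sequence then shows that the left side is $1$, as required.

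Let $h$ be the order of the kernel of $H^1(\pi,A)\to\bigoplus_{v\in S}H^1(G_v,A)$. At an archimedean place, $\widehat H^{-1}$ and $\widehat H^0$ have the same order. The two long exact sequences therefore give
\[
|H^1_S(\pi,A)|=\frac h{|A^\pi|}\prod_{v\in S}|A^{G_v}|,\qquad
\frac{|H^1_c(U,A)|}{|H^0_c(U,A)|}=\frac h{|A^\pi|}\prod_{v\in S,\ v\nmid\infty}|A^{G_v}|.
\]
So \eqref{eq:euler} becomes $|H^2_c(U,A)|=|H^1_S(\pi,A)|\,|H^3_c(U,A)|$. Finally, $H^3_c(U,A)$ is dual to $\Hom_\Pi(A,\mu)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $f\colon M\to B$ be a map to a finite $\Pi$-module. Pushing out $1\to N\to P\to\Pi\to1$ along $f$ gives an extension $E_f$ of $\Pi$ by $B$, with lifts $G_v\to D_v\to P\to E_f$. Let $\theta(f)$ be the image of its class under
\[
H^2_S(\Pi,B)\to H^2_S(\pi,B)\hookrightarrow H^2_c(U,B).
\]
Then $\theta$ is additive in $f$ and natural in $B$. As $f$ runs over the finite quotients of $M$, the elements $\rho_B\theta(f)$ define a class $\tau\in\Tor(M)$, and $f_*\tau=\rho_B\theta(f)$ for all $f$.

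Now let $A$ be simple and let $0\ne f\in M_A$. Then $E_f$ is a quotient of $P$, so it has level $\C$. So does $A\rtimes\Pi$, which is the quotient of $E_f\times_\Pi E_f$ by the diagonal copy of $A$. By $(*)$, a cocycle $\pi\to A$ that is a coboundary on every $G_v$ factors through $\Pi$. Hence $H^1_S(\Pi,A)=H^1_S(\pi,A)$.

Suppose that $\theta(f)=0$. Then $\pi\to\Pi$ lifts to a map $\pi\to E_f$ that is $A$-conjugate on each $G_v$ to the given lift. By $(*)$ this map factors through a section $\Pi\to E_f$. Use the section to write $E_f=A\rtimes\Pi$. The map $P\to E_f$ is then given by a cocycle that restricts to $f$ on $N$ and to a coboundary on every $G_v$. Thus $\ker(\theta|_{M_A})$ lies in the image of the restriction map $H^1_S(P,A)\to M_A$, whose kernel is $H^1_S(\Pi,A)$.

A pair $(c,(b_v))$ for the group $P$ is determined by the $n$ values $c(x_i)$ and the $|S|$ elements $b_v$. So $|H^1_S(P,A)|\le|A|^{m-1}$, and
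\[
\#\{f\in M_A:f_*\tau=0\}\le|\ker(\theta|_{M_A})|\,|\ker\rho_A|\le\frac{|A|^{m-1}}{|H^1_S(\pi,A)|}\cdot\frac{|H^2_c(U,A)|}{|\Tor(A)|}.
\]
Lemma~\ref{lem:duality}(2) turns this into \eqref{eq:key}.
\end{proof}

\begin{corollary}\label{cor:count}
The group $N$ is normally generated in $P$ by $m$ elements, and by $m-1$ elements if no prime divisor of $w$ occurs in $\C$.
\end{corollary}
\begin{proof}
The group $\Hom_\Pi(A,\mu)$ vanishes unless $A\cong\mu_\ell$ with $\ell\mid w$, and then it has order $|A|$. If $M_A\neq0$, the exponent of $A$ occurs in $\C$. By Lemma~\ref{lem:module}(3), the module $M$ is generated by the stated number of elements. Lift them to $N$. By Lemma~\ref{lem:nonabelian}, we can choose the first lift to be nontrivial in every $V_j$, and then the lifts generate $N$ normally.
\end{proof}

We now specialize to the coprime case. Let $A$ be a $\Pi$-module of order prime to $|\Gamma|$ such that $A\rtimes\Pi$ has level $\C$. For $v\in T$ the group $D_v$ is finite of order prime to $|A|$, so $|Z^1(D_v,A)|=|A/A^{\Gamma_v}|$. For $v\notin T$ it is an extension of $\widehat\Z$ by such a group, so $|Z^1(D_v,A)|=|A|$. In both cases $H^2(D_v,A)=0$. Thus
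\begin{equation}\label{eq:cocycles}
|Z^1(P,A)|=|A|^m\Big/\prod_{v\in T}|A^{\Gamma_v}|.
\end{equation}
By Schur--Zassenhaus, $|A^{\Gamma_v}|$ does not depend on how $\Gamma_v$ is lifted to $\Pi$.

\begin{proof}[Proof of Theorem~\ref{thm:admissible}]
The field $K(\mu)$ is the compositum of $K$ and an abelian extension of $Q$, so $\Gamma$ acts trivially on $\Gal(K(\mu)/K)$. Admissibility gives $\mu=\mu(K)$.

For large $n$, choose a $\Gamma$-surjection $\mathcal F_n^\C\to\GT^\C$. Let $N'$ be its kernel, and put $M'=N'^{\,\ab}$ and $P'=\mathcal F_n^\C\rtimes\Gamma$. Let $A$ be simple with $M'_A\ne0$. As before, $A\rtimes\Pi$ has level $\C$. There is an exact sequence
\begin{equation}\label{eq:five}
0\to Z^1(\Pi,A)\to Z^1(P',A)\to M'_A\to H^2(\Pi,A)\to H^2(P',A),
\end{equation}
and a similar one for $P$ and $M$. A class in the image of $M'_A$ defines an extension of $\Pi$ of level $\C$. The map $P\to\Pi$ lifts to this extension because all the $H^2(D_v,A)$ vanish. So the class also lies in the image of $M_A$, and
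\[
|M'_A|/|Z^1(P',A)|\le|M_A|/|Z^1(P,A)|.
\]
Since $P'$ is generated by $n+1$ conjugates of $\Gamma$, we have $|Z^1(P',A)|\le|A/A^\Gamma|^{n+1}$. Proposition~\ref{prop:key} and \eqref{eq:cocycles} now give
\[
|M'_A|\le|\Hom_\Pi(A,\mu)|\cdot|A/A^\Gamma|^n\cdot|A^{\Gamma_{v_1}}/A^\Gamma|\cdot\prod_{k\ge2}|A^{\Gamma_{v_k}}|.
\]

For $H\subset\Gamma$, let $e_H$ be the averaging idempotent over the prime-to-$|\Gamma|$ part of $\widehat\Z$. Let $e_0$ be $1$, $e_\Gamma$ or $0$ in the three cases of the theorem. Then $|\Hom_\Pi(A,\mu)|\le|e_0A|$ whenever $M_A'\ne0$. By Lemma~\ref{lem:module}(3), the module $M'$ has generators
\[
r_0\in e_0M',\quad r_1,\dots,r_n\in(1-e_\Gamma)M',\quad r_{n+1}\in(e_{\Gamma_{v_1}}-e_\Gamma)M',\quad r_{n+k}\in e_{\Gamma_{v_k}}M'\ \ (k\ge2).
\]
For $1\le i\le n+1$ we have $\sum_\gamma(\gamma r_i-r_i)=-|\Gamma|r_i$, so $r_i$ may be replaced by the elements $\gamma r_i-r_i$.

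Fixed points lift under coprime actions, so we can lift the $r_i$ to elements of $N'$ with the required invariance. It remains to treat the nonabelian quotients $V_j$ of $N'$. The group $P'$ is normally generated by $\Gamma$ and acts nontrivially on $V_j$, so $\Gamma$ acts nontrivially on $V_j$. By Lemma~\ref{lem:nonabelian}, we may choose the lift of $r_1$ so that none of its images in the $V_j$ is $\Gamma$-fixed. The stated relators then generate $N'$ normally in $P'$.
\end{proof}

\section{The identity among the relators}\label{sec:identity}
For $y\in\Pi$, choose $q(y)\in\widehat\Z^\times$ with $y(\zeta)=\zeta^{q(y)}$ for $\zeta\in\mu$. We take its components at primes not dividing $w$ to be $1$, and we take $q(y)=1$ if $y$ fixes $\mu$.

A \emph{system} in $P_n^\C$ is a list of $m=n+|S|$ pairs $(y_i,r_i)\in P_n^\C\times N_n$ such that $y_1\in N_n$, the images of the $y_i$ generate $\Pi$, and the $r_i$ generate the module $N_n^\ab$. Its \emph{error} is
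\[
r_1^{-w}\prod_{i=1}^my_ir_iy_i^{-1}r_i^{-q(y_i)}\in N_n.
\]
We want a system with trivial error. The class $\tau$ gives a first approximation.

\begin{proposition}\label{prop:nilpotent}
For $n\ge n_0$, there is a system in $P_n^\C$ whose error lies in $C_\infty(N_n)$.
\end{proposition}
\begin{proof}
Write $N=N_n$ and $M=N^\ab$. Put $y_1=1$, and choose $y_2,\dots,y_m$ whose images generate $\Pi$. In $R$, put $a_1=-w$ and $a_i=y_i-q(y_i)$ for $i\ge2$, and let $\mathfrak a=\sum a_iR$. The right module $R/\mathfrak a$ is generated as an abelian group by $1$, is killed by $w$, and maps onto $\mu^\vee$. So $R/\mathfrak a\cong\mu^\vee$, and $\mathfrak a$ is the annihilator of $\mu$.

For a profinite $R$-module $B$, let
\[
\Cyc(B)=\Big\{(b_i)\in B^m:\sum a_ib_i=0\Big\}.
\]
Let $\Bd(B)$ be the closed subgroup generated by the tuples $(s_ib)_i$ with $b\in B$ and $(s_i)\in\Cyc(R)$. Then $\Tor(B)=\Cyc(B)/\Bd(B)$, and the functor $\Bd$ preserves surjections and products. For simple $A$ we have
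\[
|\Cyc(A)|=|A|^{m-1}|A/\mathfrak aA|=|A|^{m-1}|\Hom_\Pi(A,\mu)|.
\]
So \eqref{eq:key} says that the $k_A$-linear map $M_A\to\Tor(A)$, $f\mapsto f_*\tau$, has kernel of order at most $|\Bd(A)|$. It therefore lifts to a $k_A$-linear \emph{injection} $\lambda_A\colon M_A\to\Cyc(A)$.

Represent $\tau$ by $r'\in\Cyc(M)$. Then $\lambda_A(f_{A,j})-f_{A,j}(r')\in\Bd(A)$ for all $A$ and $j$. By Lemma~\ref{lem:module}(1), $\Bd(M)$ maps onto $\prod_{A,j}\Bd(A)$. Adding an element of $\Bd(M)$ to $r'$, we obtain $r\in\Cyc(M)$ with $f(r)=\lambda_A(f)$ for all $A$ and $f\in M_A$. By Lemma~\ref{lem:module}(2), the coordinates of $r$ generate $M$. Lifting them to $N$ gives a system with error in $C_2(N)$.

Suppose that the error lies in $C_k(N)$ with $k\ge2$, and put $B=C_k(N)/C_{k+1}(N)$. Replace $(y_i,r_i)$ by $(t_iy_i,u_ir_i)$, where $t_i\in C_{k-1}(N)$ and $u_i\in C_k(N)$. The result is again a system, and its error changes in $B$ by
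\[
\sum_i[t_i,s_i]+\sum_ia_iu_i,\qquad\text{where }s_i=y_ir_iy_i^{-1}.
\]
These changes form a closed subgroup of $B$ that contains $\mathfrak aB$. Since the $s_i$ generate $M$, the group $B$ is generated by the $\Pi$-translates of the elements $[t,s_i]$ with $t\in C_{k-1}(N)$. As $\Pi$ acts by scalars on $B/\mathfrak aB$, the changes fill $B$. We can thus move the error into $C_{k+1}(N)$ without changing the $y_i$ modulo $N$ or the $r_i$ modulo $C_2(N)$. The proposition follows by compactness.
\end{proof}

The remaining error is removed by a statement about finite groups. Fix integers $g,d\ge1$ and units $q_1,\dots,q_g\in\widehat\Z^\times$, at least $d+3$ of which equal $1$. With $\kappa$ as in (NS), define for $\mathbf u=(y_1,r_1,\dots,y_g,r_g)$ and $\mathbf h=(h_1,\dots,h_{2\kappa})$
\[
W(\mathbf u)=\prod_{i=1}^gy_ir_iy_i^{-1}r_i^{-q_i},\qquad W_0(\mathbf h)=\prod_{j=1}^\kappa[h_{2j-1},h_{2j}].
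\]

\begin{proposition}\label{prop:finite}
Let $E$ be a finite group that can be generated by $2g$ elements. Let $J\subset N$ be normal subgroups of $E$ with $J=[J,N]$, and let $\mathbf u\in E^{2g}$ and $\mathbf h\in E^{2\kappa}$. Assume that:
\begin{enumerate}
\item[(a)] $\mathbf u$ generates $E/J$;
\item[(b)] for each prime $\ell$, some homomorphism $E/N\to\F_\ell^\times$ sends each $y_i$ to $q_i$ and each $r_i$ to $1$;
\item[(c)] $|H^1(E,V)|\le|V|^d$ for every simple $E$-module $V$ on which $N$ acts nontrivially.
\end{enumerate}
Then for every $c\in J\,W(\mathbf u)W_0(\mathbf h)$ there are $\mathbf u'\equiv\mathbf u$ and $\mathbf h'\equiv\mathbf h$ modulo $J$ such that $W(\mathbf u')W_0(\mathbf h')=c$ and $\mathbf u'$ generates $E$.
\end{proposition}
\begin{proof}
We use induction on $|J|$, the case $J=1$ being trivial. Let $J_1\subset J$ be minimal among the nontrivial normal subgroups of $E$ with $J_1=[J_1,N]$. The hypotheses pass to $E/J_1$. After applying the inductive hypothesis there, we may assume that $J=J_1$.

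\smallskip\noindent\emph{The structure of $J$.}
By minimality, every $E$-normal subgroup $B\subsetneq J$ satisfies $[B,N,\dots,N]=1$, so it lies in the hypercenter of $N$. Hence there is a largest such subgroup $Z\subsetneq J$. It is central in $J$, because $J\subset C_\infty(N)$ and $C_\infty(N)$ centralizes the hypercenter. The quotient $V=J/Z$ is a chief factor of $E$ on which $N$ acts nontrivially.

If $E_1\subset E$ is a subgroup with $E_1Z=E$, then $E_1\cap J$ is normal in $E$ and is not contained in $Z$. So $E_1\supset J$ and $E_1=E$. Thus a tuple generates $E$ as soon as it generates $E/Z$.

We will use twice the formula
\begin{equation}\label{eq:handle}
[ay,br]=a\cdot{}^yb\cdot{}^{yry^{-1}}(a^{-1})\cdot{}^{[y,r]}(b^{-1})\cdot[y,r].
\end{equation}

\smallskip\noindent\emph{The nonabelian case.}
If $V$ is nonabelian, then $[J,J]\not\subset Z$, so $J$ is perfect and (NS) applies to it. By (G), choose $\mathbf u'\equiv\mathbf u$ generating $E$. Apply \eqref{eq:handle} to each factor of $W_0$, and move the constant commutators to the right. As $\mathbf h'$ runs over the tuples congruent to $\mathbf h$, the element $W_0(\mathbf h')W_0(\mathbf h)^{-1}$ then runs over all the products in (NS), for certain fixed automorphisms. So $W_0(\mathbf h')$ takes every value in $JW_0(\mathbf h)$, including $W(\mathbf u')^{-1}c$.

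\smallskip\noindent\emph{The abelian case: the linear equation.}
From now on $V$ is an $\F_\ell$-vector space. The group $J'=[J,J]\subset Z$ is a quotient of $V\otimes V$. We keep $\mathbf h$ fixed, and we replace each $q_i\ne1$ by a positive integer congruent to it modulo $|E|$. Define $\Phi\colon J^{2g}\to J$ by $W(t\mathbf u)=\Phi(t)W(\mathbf u)$. We must solve $\Phi(t)=e$ for a given $e\in J$, with $t\mathbf u$ generating $E$.

For $B=J/J'$, $Z$ or $J'$, the map $\Phi$ induces a homomorphism $B^{2g}\to B$. Call its image $B^*$. We claim that $B^*$ is a submodule, and that $y_i$ and $r_i$ act on $B/B^*$ by the scalars $q_i$ and $1$. Let $\lambda\in B^\vee$ kill $B^*$, and write $y,r,q$ for $y_1,r_1,q_1$. The first pair $(a,b)$ of coordinates contributes
\[
(1-yry^{-1})a+(y-yry^{-1}\sigma)b,\qquad\text{where }\sigma=r^{-1}+\dots+r^{-q}.
\]
So $\lambda yry^{-1}=\lambda$ and $\lambda y=\lambda\sigma$. It follows that
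\[
\lambda(1-r^{-q})=\lambda\sigma(r-1)=\lambda y(r-1)=0.
\]
Since $q$ is prime to $|E|$, we get $\lambda r=\lambda$, and then $\lambda y=q\lambda$. In particular the first factor of $W(\mathbf u)$ fixes $\lambda$, so the same argument applies to the second pair, and so on. As $J$ acts trivially on $B$, the claim follows from (a). By (a) and (b), $N$ acts trivially on the composition factors of $B/B^*$.

Since $J=[J,N]$, it follows that $J^{2g}\to J/J'$ is surjective. After changing $\mathbf u$ modulo $J$, we may therefore assume that $e\in J'$. Let $X$ be the kernel of $J^{2g}\to J/J'$, and let $\overline X$ be its image in $V^{2g}$. The index of $\overline X$ is $|J/J'Z^*|=|V|\,|\overline Z|$, where $\overline Z=Z/J'Z^*$.

To bound $\overline Z$, let $C$ be a cyclic group whose order is the exponent of $\overline Z$, with the same scalar action of $E$. Then $|\Hom_E(\overline Z,C)|=|\overline Z|$, while $\Hom_E(J/J'Z^*,C)=0$ because $J=[J,N]$. Hence $|\overline Z|\le|\Ext^1_{\Z[E]}(V,C)|$. There is an exact sequence
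\[
0\to H^1(E,\Hom(V,C))\to\Ext^1_{\Z[E]}(V,C)\to\Ext^1_\Z(V,C)^E.
\]
Each of $\Hom(V,C)$ and $\Ext^1_\Z(V,C)$ is either zero or simple with nontrivial action of $N$. So the last term vanishes, and (c) gives $|\overline Z|\le|V|^d$. Therefore
\begin{equation}\label{eq:index}
[V^{2g}:\overline X]\le|V|^{d+1}.
\end{equation}

\smallskip\noindent\emph{The abelian case: the quadratic equation.}
Put $I=J'/(J')^*$. A nonzero homomorphism $\psi\colon I\to\F_\ell$ gives a pairing $\langle a,b\rangle=\psi([a,b])$ on $V$, which $E$ preserves up to a fixed character. As $V$ is simple, the pairing is nondegenerate, and there are at most $|V|$ pairings with this invariance. So $|I|\le|V|$.

The element $\Phi(t)$ is a product of conjugates of the coordinates of $t$ and of their inverses. Collecting terms gives
\[
\Phi(st)=\Phi(s)\Phi(t)\beta(s,t),
\]
where $\beta\colon V^{2g}\times V^{2g}\to J'$ is bilinear. The $j$th pair of coordinates of $s$ has to be moved past the $i$th pair of $t$ only when $i\le j$. Thus $\psi\beta$ is block triangular, with one diagonal block for each pair.

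Consider a pair with $q_i=1$. By \eqref{eq:handle}, after a change of variables its contribution to $\Phi$ is $a\,b\,\alpha(a)^{-1}\eta(b)^{-1}$, where $\alpha$ and $\eta$ are automorphisms of $J$ acting trivially on $I$. For $s=(a,b)$ and $t=(a',b')$, write $x=\alpha a+\eta b\in V$. The diagonal block is
\[
\langle a',b-x\rangle-\langle b',x\rangle+\langle\alpha a',x\rangle+\langle\eta b',\eta b\rangle=\langle a',\,b-x+\alpha^{-1}x\rangle+\langle b',\,b-x\rangle.
\]
If this vanishes for all $t$, then $b=x=0$, and hence $a=0$. So the block is nondegenerate. It follows that $\psi\beta$ has rank at least $2(d+3)\dim V$. By \eqref{eq:index}, its restriction to $\overline X\times\overline X$ has rank at least $4\dim V$.

Put $\Psi=\exp(2\pi\sqrt{-1}\,\psi/\ell)$. Averaging over $s,t\in X$, we find
\[
\big|\mathbb E_t\,\Psi(\Phi(t))\big|^2=\mathbb E_s\Big(\Psi(\Phi(s))\,\mathbb E_t\,\Psi(\beta(s,t))\Big)\le|V|^{-4}.
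\]
By Fourier inversion on $I$, the proportion of $t\in X$ with $\Phi(t)\equiv e$ modulo $(J')^*$ is at least $|V|^{-1}-|V|^{-2}\ge|V|^{-2}$.

If $t\mathbf u$ does not generate $E$, then it generates a complement to $V$ in $E/Z$. Each complement contains only one tuple congruent to $\mathbf u$ modulo $V$. By (c), the number of complements is at most $|Z^1(E/J,V)|\le|V|^{d+1}$. By \eqref{eq:index}, the proportion of such $t$ in $X$ is at most $|V|^{2d+2-2g}\le|V|^{-4}$.

Hence some $t\in X$ has $\Phi(t)\equiv e$ modulo $(J')^*$ and gives a generating tuple. Multiplying $t$ by a suitable element of $(J')^{2g}$ makes $\Phi(t)=e$. This does not affect generation, since $J'\subset Z$.
\end{proof}

Proposition~\ref{prop:finite} needs the number of pairs to be larger than the exponent $d$ in (c). This can fail for $P_n^\C$ itself, where each new pair comes with a new free generator. We therefore solve the equation in a subgroup for which $d$ stays bounded as $n$ grows.

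\begin{proof}[Proof of Theorem~\ref{thm:main}]
The last assertion is Corollary~\ref{cor:count}. For $n_0\le n\le n'$, the group $P_n^\C$ is a retract of $P_{n'}^\C$, and $N_{n'}$ is normally generated by $N_n$ and $x_{n+1},\dots,x_{n'}$. So generators of $N_n^\ab$, together with these $x_i$, generate $N_{n'}^\ab$.

\smallskip\noindent\emph{Step 1: freeing the first pair.}
Start with the system in $P_{n_0}^\C$ given by Proposition~\ref{prop:nilpotent}. Put $n_1=n_0+1$ and $z=x_{n_1}$. With $u=[y_1z,r_1]^{-1}y_1\in N_{n_1}$, we have
\[
[y_1,r_1]=[y_1z,r_1]\cdot[{}^ur_1,{}^uz].
\]
Replace the first pair by the two pairs $(y_1z,r_1)$ and $({}^ur_1,{}^uz)$. This gives a system in $P_{n_1}^\C$ with the same error. The subgroup generated by the entries of its pairs other than the first maps onto $\Pi$ and contains generators of the module $N_{n_1}^\ab$. So these entries generate $P_{n_1}^\C$ modulo $C_2(N_{n_1})$, and hence modulo $C_\infty(N_{n_1})$.

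\smallskip\noindent\emph{Step 2: a subgroup with small cohomology.}
Choose $d$ so that $P_{n_1}^\C$ is generated by $d-1$ elements. Let $k\ge2\kappa+d+3$ and $n=n_1+k$. By Zorn's lemma and compactness, there is a minimal closed subgroup $P'$ of $P_n^\C$ such that
\[
P'\supset P_{n_1}^\C\qquad\text{and}\qquad P'\,[N_n,N_n]=P_n^\C.
\]
Put $N'=P'\cap N_n$. Choose $z_1,\dots,z_k\in N'$ congruent to $x_{n_1+1},\dots,x_n$ modulo $[N_n,N_n]$. By minimality, $P'$ is generated by $P_{n_1}^\C$ and the $z_j$.

We claim that $|H^1(P',V)|\le|V|^d$ for every simple $P'$-module $V$ on which $N'$ acts nontrivially. Let $C$ be the kernel of the action, and let $c\colon P'\to V$ be a cocycle vanishing on $P_{n_1}^\C$. Suppose that $c|_C\ne0$. Then $c|_C$ is an equivariant surjection onto $V$. Since $[V,N']=V$, it maps the subgroup $[[C,N'],N']$ of $[N_n,N_n]$ onto $V$. So the proper subgroup $\{c=0\}$ of $P'$ also has the two properties above, a contradiction. Thus $c$ is inflated from $P'/C$, and (AG) gives
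\[
|H^1(P',V)|\le|H^1(P'/C,V)|\,|H^1(P_{n_1}^\C,V)|\le|V|^d.
\]

\smallskip\noindent\emph{Step 3: removing the error.}
Append to the system of Step 1 the pairs $(1,z_j)$ for $2\kappa<j\le k$, followed by
\[
(z_1,z_2),\ \dots,\ (z_{2\kappa-1},z_{2\kappa}),\ (z_{2\kappa},z_{2\kappa-1}),\ \dots,\ (z_2,z_1).
\]
Each $z_j$ occurs once as a second entry, and the new commutators cancel. We get a system in $P_n^\C$, with entries in $P'$, whose error lies in $J=C_\infty(N')$.

Let $\mathbf h$ consist of the last $\kappa$ pairs. Let $\mathbf u$ consist of all the other pairs except the first, and let $g$ be their number. By Step 1, and since every $z_j$ occurs in $\mathbf u$, the tuple $\mathbf u$ generates $P'/J$. At least $k-\kappa\ge d+3$ of its pairs have $q_i=1$, and $P'$ is generated by $d-1+k\le2g$ elements.

We may therefore apply Proposition~\ref{prop:finite} to the images of $J\subset N'$ in every finite quotient of $P'$ through which the action on $\mu$ factors. Condition (b) holds by the choice of the $q(y)$, and (c) holds by Step 2. Take $c=[y_1,r_1]^{-1}r_1^w$, where $(y_1,r_1)$ is the first pair. By compactness, we can change $\mathbf u$ and $\mathbf h$ modulo $J$ so that the error becomes trivial. Since $J\subset[N_n,N_n]$, the result is still a system.

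\smallskip\noindent\emph{Step 4: normal generation.}
Pass to $P_{n+1}^\C$. By Lemma~\ref{lem:nonabelian}, there is an $r\equiv x_{n+1}$ modulo $[N_{n+1},N_{n+1}]$ that is nontrivial in each of the nonabelian quotients $V_j$ of $N_{n+1}$. Append the pair $(1,r)$. The error is still trivial, and the relators now generate $N_{n+1}$ normally. As $k$ was any large integer, this proves the theorem.
\end{proof}

\section{Optimality}\label{sec:sharp}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(1)}]
Let $\epsilon=1$ if $\mu_\ell\subset Q$, and $\epsilon=0$ otherwise. Let $Y\subset Q^\times/Q^{\times\ell}$ be the finite group of classes whose valuations outside $T$ are divisible by $\ell$. It injects into $Q(\mu_\ell)^\times/Q(\mu_\ell)^{\times\ell}$. By the Chebotarev density theorem, there is a finite nonempty set $S_1$ of places outside $T$, prime to $\ell$ and split in $Q(\mu_\ell)$, such that $Y$ injects into $\prod_{v\in S_1}Q_v^\times/Q_v^{\times\ell}$. By the Grunwald--Wang theorem, there is a cyclic extension $K/Q$ of degree $\ell$ that is ramified at every place of $S_1$.

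The group $H^1(\Pi,\F_\ell)$ is the Selmer group of $\F_\ell$ with local conditions $H^1(D_v,\F_\ell)$ for $v\in S$ and unramified conditions elsewhere. Outside $T$ these conditions contain the unramified classes, so the dual Selmer group lies in $Y$. At $v\in S_1$ the condition is the whole two-dimensional space $H^1(G_v,\F_\ell)$, so the dual Selmer group is zero. The Greenberg--Wiles formula \cite[(8.7.9)]{NSW} gives
\[
\dim H^1(\Pi,\F_\ell)=1-\epsilon+\sum_{v\in S}\big(\dim H^1(D_v,\F_\ell)-1\big).
\]
On the other hand, $\dim H^1(P_n^\C,\F_\ell)=n+\sum_{v\in S}\dim H^1(D_v,\F_\ell)$. Each relator lowers this dimension by at most one, so at least $m-1+\epsilon$ relators are needed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(2)}]
Let $Q=\F_q(t)$, $T=\{\infty\}$ and $\Gamma=\Z/3$, and let $\C$ consist of all $\Gamma$-groups of $2$-power order. By \cite[Theorem 1.1]{SW}, for large $q\equiv3\pmod4$ prime to $3$ there is a $\Gamma$-extension $K/Q$, split at $\infty$, for which $\GT^\C$ is the Klein four group. This group is admissible \cite[Corollary 3.5]{Wil}, so $\Pi\cong A_4$.

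Suppose that \eqref{eq:willyard} holds. Since $|T|=1$, every relator has the form $r_i^{-1}\gamma(r_i)$. Each $r_i$ then has $\Gamma$-fixed, hence trivial, image in the Klein four group. The group $\mathcal F_n\rtimes\Gamma$ has $2$-cohomological dimension at most $1$, so its map to $A_4$ lifts to the double cover $\mathrm{SL}_2(\F_3)$. The lift factors through $\mathcal F_n^\C\rtimes\Gamma$. It sends each $r_i$ to the center, so it kills all the relators. This gives a splitting of $\mathrm{SL}_2(\F_3)\to A_4$, which does not exist.
\end{proof}

For the last part, we show that the identity by itself implies an inequality of the kind found in the reflection theorems of Scholz and Leopoldt.

\begin{proposition}\label{prop:reflection}
Let $\ell\nmid|\Gamma|$ be a prime, and let $\C$ consist of all $\Gamma$-groups of $\ell$-power order. Let $E=H\rtimes\Gamma$ be any quotient $P_n^\C/\ncl{r_1,\dots,r_m}$ over $\Gamma$. Suppose that \eqref{eq:demushkin} holds with $\ell\mid w$, for elements $y_i$ whose images generate $E$. Then for every simple $\F_\ell[\Gamma]$-module $A$,
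\[
\dim\Hom_\Gamma(H,A^\vee)\le\dim\Hom_\Gamma(H,A)+\sum_{v\in T}\dim A^{\Gamma_v}.
\]
\end{proposition}
\begin{proof}
Write $P=P_n^\C$, and take $c\in Z^1(P,A)$ and $c'\in Z^1(E,A^\vee)$. Make $B=\F_\ell\oplus A$ an $E$-module by $y(s,a)=(s+\langle c'(y),ya\rangle,\,ya)$. Since $H^2(D_v,\F_\ell)=0$ for all $v\in S$, the cocycle $c$ lifts to $\tilde c\in Z^1(P,B)$. Applying $\tilde c$ to \eqref{eq:demushkin} gives $\sum_i(y_i-1)\tilde c(r_i)=0$. The first coordinate of this equation is
\[
\sum_{i=1}^m\langle c'(y_i),\,y_ic(r_i)\rangle=0.
\]
Now $c'\mapsto(c'(y_i))_i$ embeds $Z^1(E,A^\vee)$ in $(A^\vee)^m$, and $c\mapsto(y_ic(r_i))_i$ embeds $Z^1(P,A)/Z^1(E,A)$ in $A^m$. The two images are orthogonal, so the product of their orders is at most $|A|^m$. By \eqref{eq:cocycles},
\[
|Z^1(E,A^\vee)|\le|Z^1(E,A)|\prod_{v\in T}|A^{\Gamma_v}|.
\]
Finally $|Z^1(E,A)|=|\Hom_\Gamma(H,A)|\,|A/A^\Gamma|$, and the second factor is the same for $A^\vee$.
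\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(3)}]
Let $\Gamma=\Z/3$ and $\mu_7\subset Q$, and let $\C$ consist of all $\Gamma$-groups of $7$-power order. Let $H$ be the free pro-$7$ group on $|T|+1$ generators, where $\Gamma$ acts on each generator through the same nontrivial character $\Gamma\to\Z_7^\times$. For large $n$, the group $E=H\rtimes\Gamma$ is a quotient of $P=P_n^\C$.

We have $H^2(E,A)=0$ for all $7$-torsion modules $A$. By the analogue of \eqref{eq:five}, the relation module $M$ of this quotient satisfies $|M_A|\le|Z^1(P,A)|\le|A|^m$. Lemmas~\ref{lem:module} and~\ref{lem:nonabelian} show that $m$ relators suffice.

However, $H$ violates the inequality of Proposition~\ref{prop:reflection} when $A^\vee$ is the reduction of the chosen character: the left side is $|T|+1$, and the right side is at most $|T|$. The proof of that proposition uses the exponents in the identity only modulo $\ell$. Here $w\equiv0$ and $q_i\equiv1$ modulo $7$, so no presentation of $E$ satisfies part (2) of Theorem~\ref{thm:main}.
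\end{proof}

\end{document}
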